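# A short proof of local well-posedness for the viscous Saint-Venant system with a physical vacuum boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Xin proved that the one-dimensional viscous Saint-Venant system with a physical vacuum boundary has a unique local classical solution with bounded sixth-order weighted energy. We give a short, self-contained proof under the same hypotheses. We take as unknown the stress divided by the initial height. In this variable the nonlinearity contains no space derivative, and functions of finite energy are bounded. Existence follows from one contraction, and all spatial regularity follows from one explicit integral formula. The proof also gives two more unweighted derivatives than the original theorem.

## 1. Introduction

### The problem

The viscous Saint-Venant system [5] for the height $h$ and velocity $u$ is

$$
h_t+(hu)_y=0,\qquad (hu)_t+(hu^2+h^2)_y=(hu_y)_y. \tag{1}
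$$

It is posed on an interval $I(t)$ whose endpoints move with the fluid. The height is positive inside $I(t)$ and zero at the endpoints. Initially $I(0)=I=(0,1)$ and $(h,u)=(\rho,u_0)$. Throughout, $\rho$ denotes the *initial* height, and we assume

$$
\rho\in H^5(I),\qquad c_1d\le \rho\le c_2d,\qquad d(x)=\min(x,1-x), \tag{2}
$$

with $c_1,c_2>0$.

Let $\eta$ be the flow map, $v=\eta_t$ and $J=\eta_x$. Then $h\circ\eta=\rho/J$, and the problem becomes

$$
\rho v_t+\Big(\frac{\rho^2}{J^2}\Big)_x=\Big(\frac{\rho v_x}{J^2}\Big)_x,\qquad J=1+\int_0^t v_x\,ds,\qquad v(0)=u_0. \tag{3}
$$

A *classical solution* is a function $v\in C([0,T];C^2(\bar I))\cap C^1([0,T];C(\bar I))$ with $J>0$ that satisfies (3) pointwise on $\bar I\times[0,T]$.

Let $H=L^2(I,\rho\,dx)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $H^m_\rho$ be the space with norm $\|f\|_m^2=\sum_{j\le m}\|\partial_x^jf\|^2$. The energy of Li, Wang and Xin is

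$$
E(t)=\sum_{k=0}^3\|\partial_t^kv\|^2+\sum_{k=0}^2\|\partial_t^kv_x\|^2+\sum_{k=2}^4\int_I\rho^k(\partial_t\partial_x^kv)^2+\sum_{k=2}^6\int_I\rho^k(\partial_x^kv)^2 .
$$

For $u_0\in H^6_{\rm loc}(I)$, its initial value $E_0$ is defined by computing $g_k=\partial_t^kv|_{t=0}$ formally from (3). The formulas are written out in (6) below.

### Known results

Li, Wang and Xin [7, Theorem 2.1] proved the following. If (2) holds and $E_0<\infty$, then for small $T$ problem (3) has a unique classical solution

$$
v\in C([0,T];H^3)\cap C^1([0,T];H^1)\quad\text{with}\quad \sup_{[0,T]}E\le 2M_0,
$$

where $M_0$ is a polynomial in $E_0$. Moreover $v_x=0$ on $\partial I$. Their proof uses time-differentiated energy estimates, eight weighted elliptic estimates, a Galerkin scheme for a variable-coefficient linearization, an iteration that converges in a weak norm, and weighted interpolation. Uniqueness uses a second energy functional. They treat two dimensions in [8].

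Xin, Zhang and Zhu [12] allow $\rho^\alpha\in H^3$ with $\rho^\alpha$ comparable to $d$, and work with a fourth-order energy. They prove local well-posedness for $0<\alpha\le1$ and global well-posedness for $1/3<\alpha\le1$. Their local theory uses a modified Galerkin scheme, weighted energy estimates, and elliptic estimates based on a "cross-derivatives" embedding theorem. Related spherically symmetric problems are solved in [2, 11]. We do not address global existence or these other classes of data.

### The result

**Theorem 1.** *Assume (2). There is a polynomial $P$, depending only on $\rho$, with the following property. If $E_0<\infty$ and $T=1/P(E_0)$, then (3) has a classical solution on $[0,T]$ such that:*

*(a) $v\in C^k([0,T];H^{6-2k}_\rho)$ for $k=0,1,2,3$. In particular,*

$$v\in C([0,T];H^5)\cap C^1([0,T];H^3)\cap C^2([0,T];H^1).$$

*(b) $E$ is continuous and $E\le P(E_0)$ on $[0,T]$. On a possibly shorter interval, $E\le 2E_0$.*

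*(c) $\frac12\le J\le\frac32$, and $v_x=0$ on $\partial I\times[0,T]$.*

*(d) Every classical solution with the same data agrees with $v$ on their common interval of existence.*

This contains [7, Theorem 2.1]. The Eulerian version [7, Theorem 2.2] is deduced in Section 4.

### What is new

The main contribution is the proof. The extra regularity in (a) is a by-product. Put

$$
\sigma=\frac{v_x-\rho}{J^2},\qquad B\sigma=\frac{(\rho\sigma)_x}{\rho}.
$$

Then $\rho\sigma$ is the stress $hu_y-h^2$, and (3) reads

$$
v_t=B\sigma,\qquad v_x=J_t=\rho+J^2\sigma. \tag{4}
$$

Eliminating $v$ gives

$$
\sigma_t-(B\sigma)_x=\big((1-J^2)\sigma\big)_t,\qquad J_t=\rho+J^2\sigma. \tag{5}
$$

Three facts make this system easy to solve.

1. The spatial operator in (5) is linear, symmetric and independent of time. The nonlinear terms contain no $x$-derivative.
2. The energy norm $\|B\sigma\|$ controls $\sup|\sigma|$. Hence every nonlinear estimate in the construction is a bound for a polynomial on a bounded set.
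3. $B$ is inverted by one integration. Hence (4) trades one time derivative of $v$ for two space derivatives, by the same argument at each order.

No variable-coefficient linear theory, hierarchy of elliptic estimates, weak limit or interpolation is needed. Beyond elementary facts about Sobolev spaces on an interval, we use only the contraction principle and the spectral theorem for compact self-adjoint operators.

The ingredients have precedents. The stress is the effective viscous flux of compressible flow (see Hoff [6]). Its parabolic equation in one-dimensional Lagrangian coordinates is used by J. Li and Xin [9] for constant viscosity and far-field vacuum. Reductions to a parabolic equation coupled with an ODE go back to work of Andrews [1] and Pego [10] in viscoelasticity. Danchin [4] uses a direct contraction in Lagrangian coordinates away from vacuum. Lemma 3 below is a Hardy-type inequality, in the spirit of Coutand and Shkoller [3]. To my knowledge, the present problem has not previously been solved through (5).

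## 2. Four elementary lemmas

Constants $C$ depend only on $\rho$, and $|\cdot|_\infty$ is the supremum norm. Let

$$
A^m=H^m_\rho\cap C(\bar I),\qquad \|f\|_{A^m}=\|f\|_m+|f|_\infty .
$$

Thus $A^0=C(\bar I)$, and $\rho\in A^5$.

**Lemma 2.** *There are continuous embeddings $H^1_\rho\subset L^4(I)$ and $H^{m+1}_\rho\subset H^m(I)$. For $0\le m\le5$ we have $\|fg\|_{A^m}\le C\|f\|_{A^m}\|g\|_{A^m}$.*

*Proof.* The interior Sobolev inequality gives $|f(\frac12)|\le C\|f\|_1$. By Cauchy–Schwarz,

$$
|f(x)-f(\tfrac12)|\le\|f'\|\,\Big|\int_{1/2}^x\frac{dy}{\rho}\Big|^{1/2}\le C\|f'\|\,|\log d(x)|^{1/2}.
$$

The right side is in $L^4$. This proves the first embedding, and the second follows by applying it to derivatives.

Now consider a Leibniz term $f^{(i)}g^{(j)}$ with $i+j\le m$. If $i=0$ or $j=0$, one factor is bounded and the other is in $H$. Otherwise both factors are in $H^1_\rho\subset L^4$. ∎

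Define $V=\{\sigma\in H: B\sigma\in H\}$, where the derivative is taken in the sense of distributions.

**Lemma 3.** *Every $\sigma\in V$ is continuous on $\bar I$ and vanishes on $\partial I$. If moreover $B\sigma\in H^m_\rho$ with $0\le m\le4$, then*

$$
\|\sigma\|_{A^{m+1}}\le C\|B\sigma\|_m .
$$

*In particular, $|\sigma|_\infty\le C\|B\sigma\|$ for all $\sigma\in V$.*

*Proof.* Let $f=B\sigma$. By symmetry it suffices to work on $I'=(0,\frac23)$. There $\rho$ is comparable to $x$, and Lemma 2 holds with the same proof.

Since $(\rho\sigma)'=\rho f\in L^2$, the function $\rho\sigma$ is continuous up to $0$. Its value at $0$ is zero, because $\int(\rho\sigma)^2/\rho<\infty$. Therefore

$$
\rho\sigma(x)=\int_0^x\rho f\,dy,\qquad\text{and so}\qquad |\sigma(x)|\le C\Big(\int_0^x\rho f^2\,dy\Big)^{1/2}
$$

by Cauchy–Schwarz. This proves the first assertion and the bound on $|\sigma|_\infty$.

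Write $\rho=xr$, where $r(x)=\int_0^1\rho'(sx)\,ds$. On $I'$ we have $r\ge c_1/2$. Also $r\in H^4(I')$, by Minkowski's inequality and the bound $\|g(s\,\cdot)\|_{L^2}\le s^{-1/2}\|g\|_{L^2}$. Set

$$
Mg(x)=\int_0^1s\,g(sx)\,ds .
$$

The formula for $\rho\sigma$ says that $\rho\sigma=x^2M(rf)$. Hence

$$
\sigma'=f-\frac{\rho'}{\rho}\,\sigma=f-\frac{\rho'}{r^2}\,M(rf).
$$

It remains to check that each operation on the right is bounded on $H^m_\rho(I')$.

In $L^2(I',x\,dx)$ the dilation $g\mapsto g(s\,\cdot)$ has norm at most $1/s$. Since $(Mg)^{(j)}(x)=\int_0^1s^{j+1}g^{(j)}(sx)\,ds$, Minkowski's inequality shows that $M$ is bounded.

The multipliers $r$ and $\rho'/r^2$ lie in $H^4(I')$, so their derivatives of order at most three are bounded. Their fourth derivatives occur only when $m=4$. They then multiply an undifferentiated element of $H^4_\rho(I')$, which is bounded by Lemma 2. ∎

It follows that $V$ is a Hilbert space with norm $\|B\sigma\|$. Let

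$$
Z=C([0,T];V)\cap H^1(0,T;H),\qquad \|z\|_Z=\max\Big\{\sup_{[0,T]}\|Bz\|,\ \|z_t\|_{L^2(0,T;H)}\Big\}.
$$

**Lemma 4.** *There is a linear map $S:V\times L^2(0,T;H)\to Z$ such that $z=S(z_0,f)$ satisfies $z(0)=z_0$, solves $z_t-(Bz)_x=f$ in distributions, and obeys*

$$
\|z\|_Z\le\|Bz_0\|+\|f\|_{L^2(0,T;H)} .
$$

*Proof.* The space $V$ contains $C_c^\infty(I)$, so it is dense in $H$. The embedding is compact. Indeed, if $\sigma_n$ is bounded in $V$, then $\sigma_n$ is uniformly bounded and $\rho\sigma_n$ is bounded in $H^1$. So a subsequence of $\sigma_n$ converges pointwise and boundedly, hence in $H$.

By the spectral theorem, $H$ has an orthonormal basis $(e_n)$ which is also an orthogonal basis of $V$, with

$$(Be_n,B\phi)=\lambda_n(e_n,\phi)\quad\text{for all }\phi\in V,\qquad\lambda_n>0.$$

Let $f_n=(f,e_n)$, and solve $a_n'+\lambda_na_n=f_n$ with $a_n(0)=(z_0,e_n)$. Multiplying by $2a_n'$ gives $(a_n')^2+\lambda_n(a_n^2)'\le f_n^2$. Thus

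$$
\max\Big\{\sup_{[0,T]}\lambda_na_n^2,\ \int_0^T(a_n')^2\Big\}\le\lambda_na_n(0)^2+\int_0^Tf_n^2 .
$$

The right sides sum to $\|Bz_0\|^2+\|f\|^2_{L^2(0,T;H)}$. So $z=\sum a_ne_n$ converges in $Z$ and obeys the stated bound. It satisfies $(z_t,\phi)+(Bz,B\phi)=(f,\phi)$ for all $\phi\in V$. Taking $\phi=\psi/\rho$ with $\psi\in C_c^\infty(I)$ gives the equation. ∎

The last lemma is the Picard–Lindelöf theorem in the algebra $A^m$.

**Lemma 5.** *There is a constant $C_0$, depending only on $\rho$, with the following property. Let $0\le m\le5$, $L\ge1$ and $C_0LT\le\frac12$. If $\sigma\in C([0,T];A^m)$ has norm at most $L$, then*

$$
J_t=\rho+J^2\sigma,\qquad J(0)=1
$$

*has a unique solution $J\in C^1([0,T];A^m)$. If $\hat J$ corresponds to another such function $\hat\sigma$, then in the norm of $C([0,T];A^m)$,*

$$
\|J-1\|\le C_0LT\le\tfrac12,\qquad \|J-\hat J\|\le 2C_0T\|\sigma-\hat\sigma\| .
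$$

*If $\sigma\in C^k([0,T];A^m)$, then $J\in C^{k+1}([0,T];A^m)$, and $\partial_t^{k+1}J$ is a universal polynomial in $\rho,J,\sigma,\dots,\partial_t^k\sigma$.*

*Proof.* Consider $\rho+J^2\sigma$ on the set $\|J-1\|_{A^m}\le\frac12$, $\|\sigma\|_{A^m}\le L$. By Lemma 2, for a suitable $C_0$ it is bounded by $C_0L$, is $C_0L$-Lipschitz in $J$, and is $C_0$-Lipschitz in $\sigma$. So $J\mapsto1+\int_0^t(\rho+J^2\sigma)\,ds$ is a $\frac12$-contraction of the ball of radius $\frac12$ about $1$ in $C([0,T];A^m)$. This gives existence and both estimates. Uniqueness holds for the scalar ODE at each $x$. The last assertion follows by differentiating the ODE. ∎

## 3. Proof of Theorem 1

### Step 1. The initial data

Differentiate (4) formally in time and set $t=0$. The initial values $g_k$ of $\partial_t^kv$ and $\sigma_k$ of $\partial_t^k\sigma$ are then defined recursively by

$$
\begin{gathered}
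g_0=u_0,\qquad g_{k+1}=B\sigma_k\quad(k=0,1,2),\\
g_0'=\rho+\sigma_0,\qquad g_1'=\sigma_1+2g_0'\sigma_0,\qquad g_2'=\sigma_2+4g_0'\sigma_1+2\big(g_1'+(g_0')^2\big)\sigma_0 .
\end{gathered}\tag{6}
$$

These are the functions $g_k$ of [7]. The hypothesis $E_0<\infty$ implies that $g_0,\dots,g_3$ and $g_0',g_1',g_2'$ lie in $H$.

We claim that $\sigma_0,\sigma_1,\sigma_2\in V$. First, $\sigma_0=g_0'-\rho\in H$ and $B\sigma_0=g_1\in H$. So $\sigma_0\in V$, and by Lemma 3 both $\sigma_0$ and $g_0'$ are bounded. Now (6) shows that $\sigma_1\in H$, and then that $\sigma_2\in H$. Since $B\sigma_1=g_2$ and $B\sigma_2=g_3$ lie in $H$, the claim follows.

Set

$$R=1+\sum_{k=0}^3\|g_k\|\le1+2E_0^{1/2}.$$

Below, $K\ge1$ denotes a quantity of the form $CR^N$, with $N$ an absolute constant. It may change from line to line. We take $T\le1$ and impose finitely many conditions of the form $T\le1/K$. At the end, $P$ is chosen so that $P(E_0)$ exceeds every $K$ that has occurred.

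### Step 2. The contraction

We solve (5), differentiated twice in time, for $z=\sigma_{tt}$. Let

$$
\mathcal B=\{z\in Z:\ z(0)=\sigma_2,\ \|z\|_Z\le R\}.
$$

This set is closed, and it contains the constant function $\sigma_2$. For $z\in\mathcal B$ put

$$
\sigma=\sigma_0+t\sigma_1+\int_0^t(t-s)z(s)\,ds\ \in\ C^2([0,T];V)\cap H^3(0,T;H).
$$

The functions $\sigma,\sigma_t,\sigma_{tt}$ are bounded by $2R$ in $V$. By Lemma 3, they are bounded by $CR$ in $C(\bar I)$.

For $T\le1/K$, Lemma 5 with $m=0$ gives $J\in C^3([0,T];C(\bar I))$ with

$$J_t=\rho+J^2\sigma,\qquad J(0)=1,\qquad \tfrac12\le J\le\tfrac32.$$

By Leibniz's rule and the last assertion of that lemma,

$$
\partial_t^3(J^2\sigma)=J^2z_t+Q,
$$

where $Q$ is a universal polynomial in $\rho,J,\sigma,\sigma_t,\sigma_{tt}$. Define

$$
F[z]=\partial_t^3\big((1-J^2)\sigma\big)=(1-J^2)z_t-Q .
$$

Let $\hat z$ be another element of $\mathcal B$, and let $\delta=\|z-\hat z\|_Z$. By Lemmas 3 and 5, the arguments of $Q$ are bounded by $CR$, and they differ from those of $\hat Q$ by at most $C\delta$. Hence, pointwise on $\bar I\times[0,T]$,

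$$
|1-J^2|\le KT,\qquad|J^2-\hat J^2|\le KT\delta,\qquad|Q|\le K,\qquad|Q-\hat Q|\le K\delta .
$$

Also

$$
F[z]-F[\hat z]=(1-J^2)(z-\hat z)_t-(J^2-\hat J^2)\hat z_t-(Q-\hat Q).
$$

It follows that

$$
\|F[z]\|_{L^2(0,T;H)}\le K\sqrt T,\qquad\|F[z]-F[\hat z]\|_{L^2(0,T;H)}\le K\sqrt T\,\delta .
$$

Choose $T$ so that $K\sqrt T\le\frac12$. Since $\|B\sigma_2\|=\|g_3\|\le R-1$, Lemma 4 shows that $z\mapsto S(\sigma_2,F[z])$ maps $\mathcal B$ into itself and is a contraction. Its fixed point satisfies $z_t-(Bz)_x=z_t-\partial_t^3(J^2\sigma)$, that is,

$$
\partial_t^3(J^2\sigma)=(B\sigma_{tt})_x . \tag{7}
$$

### Step 3. The velocity

Define

$$
v=u_0+\int_0^tB\sigma\,ds .
$$

Then $v\in C^3([0,T];H)$ with norm at most $K$. Also $v_t=B\sigma$, and $\partial_t^kv(0)=g_k$ for $k\le3$.

We show that $v_x=J_t$. Fix $\psi\in C_c^\infty(I)$ and consider the distributional pairing

$$D(t)=\langle v_x-J_t,\psi\rangle=\langle v_x-\rho-J^2\sigma,\psi\rangle .$$

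This function is in $H^3(0,T)$, and $D'''=0$ by (7). The ODE for $J$ and (6) give successively

$$J_t(0)=g_0',\qquad J_{tt}(0)=g_1',\qquad J_{ttt}(0)=g_2'.$$

So $D(0)=D'(0)=D''(0)=0$, and $D$ vanishes identically. Thus $(v,\sigma,J)$ solves (4).

### Step 4. Regularity

We prove by downward induction on $k=3,2,1,0$ that

$$
v\in C^k([0,T];H^{6-2k}_\rho),\quad\text{with norm at most }K. \tag{8}
$$

The case $k=3$ was proved in Step 3. Suppose that (8) holds for some $k\ge1$, and put $m=6-2k\le4$.

Then $B\sigma=v_t\in C^{k-1}([0,T];H^m_\rho)$. Apply Lemma 3 to $\partial_t^j\sigma$ for $j\le k-1$, and to the time increments of these functions. This gives $\sigma\in C^{k-1}([0,T];A^{m+1})$, with norm at most $K$.

After restricting to $T\le1/K$, Lemma 5 gives $J\in C^k([0,T];A^{m+1})$, with norm at most $K$. This is the same $J$ as before, by uniqueness for the ODE. Hence

$$v_x=J_t\in C^{k-1}([0,T];H^{m+1}_\rho).$$

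Together with $v\in C^3([0,T];H)$, this is (8) for $k-1$.

Statement (a) follows from (8) and Lemma 2. In particular $J\in C^1([0,T];H^4)$. So every term of (3) is continuous on $\bar I\times[0,T]$, and $v$ is a classical solution.

Each term of $E$ has the form $\int\rho^l(\partial_t^k\partial_x^jv)^2$ with $l\ge1$ and $2k+j\le6$. By (8), $E$ is continuous and $E\le K\le P(E_0)$. Step 3 shows that $E(0)=E_0$. This number is positive, because $g_0=0$ forces $g_1=-2\rho'\not\equiv0$. Hence $E\le2E_0$ near $t=0$. This proves (b).

The bounds on $J$ were obtained in Step 2. Both $\rho$ and $\sigma$ vanish on $\partial I$, so $v_x=\rho+J^2\sigma$ vanishes there too. This proves (c).

### Step 5. Uniqueness

Let $v$ and $\hat v$ be any two classical solutions with the same data. Put $w=v-\hat v$ and $q=J-\hat J$. Then

$$
\rho w_t=\big(\rho(\sigma-\hat\sigma)\big)_x,\qquad q_t=w_x,\qquad \sigma-\hat\sigma=\frac{w_x}{J^2}-bq,
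$$

where $b=\hat\sigma(J+\hat J)/J^2$. The functions $b$, $J$ and $1/J$ are continuous on a compact set, hence bounded.

Multiply the first equation by $w$ and integrate by parts. There is no boundary term, since $\rho=0$ on $\partial I$. Adding $(q,q_t)=(q,w_x)$ gives

$$
\frac12\frac{d}{dt}\big(\|w\|^2+\|q\|^2\big)=-\Big\|\frac{w_x}{J}\Big\|^2+\big((1+b)q,\,w_x\big)\le\frac14\,|J(1+b)|_\infty^2\,\|q\|^2 .
$$

Since $w(0)=q(0)=0$, Gronwall's inequality gives $w=0$. This proves (d) and completes the proof of Theorem 1. ∎

## 4. The free boundary problem

Call a solution of the free boundary problem (1) *classical* if $h,h_t,h_y,u,u_t,u_y,u_{yy}$ are continuous on the closed fluid region

$$\Omega=\{(y,t):0\le t\le T,\ y\in\overline{I(t)}\}.$$

**Corollary 6.** *Under the hypotheses of Theorem 1, the free boundary problem has a unique classical solution on $[0,T]$. The endpoints of $I(t)$ are $C^3$ functions of time, and $u_y=0$ at both. The derivatives*

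$$
\partial_y^jh,\ \partial_y^ju\quad(j\le3),\qquad \partial_t\partial_y^jh,\ \partial_t\partial_y^ju\quad(j\le2)
$$

*are continuous on $\Omega$. In particular, in the notation of [7], both $h$ and $u$ belong to $C([0,T];H^3(I(t)))\cap C^1([0,T];H^2(I(t)))$.*

*Proof.* Let $\eta=x+\int_0^tv\,ds$. Since $\eta_x=J\ge\frac12$, the map $\eta(\cdot,t)$ is a diffeomorphism of $\bar I$ onto an interval $\overline{I(t)}$. Define $h$ and $u$ by $h\circ\eta=\rho/J$ and $u\circ\eta=v$.

The Eulerian derivatives $\partial_y$ and $\partial_t$ correspond to $J^{-1}\partial_x$ and $\partial_t-vJ^{-1}\partial_x$. So (3) becomes (1). By Theorem 1(a),

$$
v\in C([0,T];C^4(\bar I))\cap C^1([0,T];C^2(\bar I))\cap C^2([0,T];C(\bar I)),\qquad J,\ \rho/J\in C^1([0,T];C^3(\bar I)).
$$

This gives the stated regularity. The boundary condition follows from Theorem 1(c).

Conversely, take any classical solution. Its endpoints are particle paths, so the flow of $u$ is a $C^2$ diffeomorphism from $\bar I$ onto $\overline{I(t)}$, with $J=\exp\int_0^tu_y\circ\eta\,ds>0$. The mass equation gives $h\circ\eta=\rho/J$. Hence $u\circ\eta$ is a classical solution of (3), and Theorem 1(d) gives uniqueness. ∎
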